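\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Necklace splitting in the random model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of cuts needed to divide a uniformly random necklace fairly among $k$ thieves, when there are $t$ types of beads, $km$ beads of each type, and $m$ is large. In the worst case, $(k-1)t$ cuts are needed. Alon, Elboim, Pach and Tardos showed that a random necklace almost surely needs at least $(k-1)(t+1)/2$ cuts, and that this is the right threshold for two thieves. We show that it is the right threshold for any number of thieves, in two senses:
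\begin{itemize}
\item For every fixed $k$, as $t$ grows, $(\frac12+o(1))(k-1)t$ cuts suffice with probability $1-o(1)$. So a typical necklace needs half as many cuts as the worst one. This is new even for $k=2$.
\item For all fixed $k,t\geq 2$, the minimum number of cuts equals $s$ with non-vanishing probability if and only if $(k-1)(t+1)/2<s\leq(k-1)t$.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $n=kmt$. A \emph{necklace} is a sequence of $n$ beads of $t$ types, with $km$ beads of each type. A coloring $\chi:[n]\to[k]$ hands the beads to $k$ thieves. It is \emph{fair} if every color class contains exactly $m$ beads of each type, and its \emph{cuts} are the positions $i$ with $\chi(i)\neq\chi(i+1)$. In the language of discrepancy, the types are the edges of a hypergraph on $[n]$, and we want a coloring of discrepancy zero that changes color as rarely as possible. The worst case is described by a theorem of Alon~\cite{Alo87}.

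\begin{theorem}[Necklace splitting]\label{thm:alon}
Every necklace has a fair coloring with at most $(k-1)t$ cuts.
\end{theorem}

The bound is attained when the beads of each type are consecutive. The case $k=2$ is due to Goldberg and West~\cite{GW85}. Alon and West~\cite{AW86} derived it from the Borsuk--Ulam theorem, and its continuous version goes back to Hobby and Rice~\cite{HR65}. These topological arguments use one cut for each of the $(k-1)t$ equations, whatever the necklace looks like.

\subsection{Necklace splitting in random settings}

Alon, Elboim, Pach and Tardos~\cite{AEPT24} asked how many cuts a \emph{random} necklace needs. Let $X=X(k,t,m)$ be the least number of cuts in a fair coloring of a uniformly random necklace, and put
\[
s_*:=\frac{(k-1)(t+1)}{2}.
\]
They proved that for fixed $k$ and $t$, almost surely $X\geq s_*$ as $m\to\infty$. For two thieves they went much further: $\Pr(X=s)$ is polynomially small for $s<s_*$, of order $1/\log m$ for $s=s_*$, and bounded away from zero for $s_*<s\leq t$.

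Two questions remain. For $k\geq3$, is $s_*$ the right threshold? And where in the range from $s_*$ to $(k-1)t$ does $X$ typically lie? The result for two thieves does not answer the second question, since its lower bounds on probabilities depend on $t$. As far as we know, both questions have been open. Our first result shows that $X$ typically lies at the bottom of the range, and is proved in Section~\ref{sec:many}.

\begin{theorem}\label{thm:many}
For every $k\geq2$ and $\varepsilon>0$,
\[
\lim_{t\to\infty}\ \limsup_{m\to\infty}\ \Pr\Big(X(k,t,m)>\big(\tfrac12+\varepsilon\big)(k-1)t\Big)=0.
\]
\end{theorem}

The proof follows the approach of Potukuchi~\cite{Pot18} to the discrepancy of random hypergraphs. He counts balanced colorings of discrepancy exactly zero and computes the second moment directly. Two colorings with correlation $q$ gain a factor $(1-q^2)^{-1/2}$ from each edge, and this is paid for by the rarity of pairs with large $|q|$. The same factor appears here, once for each type but one. The difficulty is that colorings with few cuts are far more correlated than uniform ones, so we need to know exactly how rare a large $|q|$ is.

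Put $p=1/k$ and $\sigma=p(1-p)$. A \emph{share} is a finite union of intervals $A\subseteq[0,1]$ of total length $p$, and its cuts are its boundary points in $(0,1)$. The \emph{overlap} of two shares is
\[
q=q(A,A'):=\frac{|A\cap A'|-p^2}{\sigma}.
\]
The following ingredient is proved in Section~\ref{sec:overlap}.

\begin{theorem}\label{thm:overlap}
Fix $k\geq2$ and $0<\varepsilon\leq\frac14$. There is a constant $C$ such that for all large $t$ there is a probability measure $\mu$ on shares with
\[
\E_{A,A'\sim\mu}\,(1-q^2)^{-(\frac12+\varepsilon)(t-1)}\leq C,
\]
where $A,A'$ are independent. The number of cuts of a share drawn from $\mu$ lies between $(\frac12+2\varepsilon)(t-1)$ and $(\frac12+3\varepsilon)t$. Given this number, the cuts are uniformly distributed subject to $|A|=p$.
\end{theorem}

Our second result gives the exact threshold for every $k$ and $t$, and is proved in Section~\ref{sec:few}.

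\begin{theorem}\label{thm:few}
Fix $k,t\geq2$ and an integer $s$. If $s_*<s\leq(k-1)t$, then
\[
\liminf_{m\to\infty}\Pr(X=s)>0.
\]
For every other $s$, we have $\Pr(X=s)\to0$ as $m\to\infty$.
\end{theorem}

\subsection{Many types vs.\ few types}

The two theorems use the second moment in different ways. For Theorem~\ref{thm:many}, we serve one thief at a time and spend about $t/2$ cuts on each. The second moment is only within a constant factor of the square of the first, and an extra argument is needed to reach probability $1-o(1)$.

For Theorem~\ref{thm:few}, serving one thief at a time is too wasteful, since each thief would cost more than $(t+1)/2$ cuts. All thieves have to be served together. The order in which they receive the intervals defines a multigraph on $[k]$, and the second moment is bounded when no part of this multigraph is too dense.

\paragraph{Related work}
The second moment method was already used for two thieves in~\cite{AEPT24}, which also treats $m=1$. Altschuler and Niles-Weed~\cite{AN22} extended the result of~\cite{Pot18} to all densities. Following the number of solutions as constraints are added one at a time, as we do in Lemma~\ref{lem:gauss}, is an idea from work on the perceptron~\cite{PX21,SS23}. The comparison with a planted model in Section~\ref{sec:induct} is in the manner of~\cite{AC08}. Lemma~\ref{lem:second} is a form of Weinberg's power counting~\cite{Wei60}, and Claim~\ref{claim:rec} adapts the recurrence criterion of Schmidt~\cite{Sch98} and Conze~\cite{Con99}.

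\section{Notation and preliminaries}

\subsection{General}

Throughout, $d:=t-1$. The \emph{type vector} of a set of positions lists how many beads of each type it contains. We identify the vectors in $\R^t$ with coordinate sum zero isometrically with $\R^d$. The \emph{walk} of the necklace is the piecewise linear function $W_m:[0,1]\to\R^d$ with
\[
W_m(i/n)=(n/t)^{-1/2}\big(\text{type vector of }[i]-(i/t)\one\big).
\]
In the proofs of Lemma~\ref{lem:gauss} and Theorem~\ref{thm:overlap}, constants depend only on $k$ and $\varepsilon$. Elsewhere they may depend on $t$ as well, but never on $m$.

\subsubsection{Patterns}

A coloring is \emph{balanced} if each class has size $mt$. Its \emph{pattern} is the sequence $c_0,\dots,c_s$ of the colors of its successive intervals. We view a pattern as a directed multigraph $G$ on $[k]$, with an edge $e$ from $c_{e-1}$ to $c_e$ for each cut $e\in[s]$. If each cut $e$ of a balanced coloring is moved by $\delta_e$, the result is balanced exactly when $\delta$ is a circulation on $G$. For a set $H$ of edges, $\rk H$ is the size of a largest forest in $H$.

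\subsubsection{The first moment}

By Stirling's formula, each balanced coloring is fair with the same probability
\[
\pi=\frac{(mt)!^k\,(km)!^t}{m!^{kt}\,n!}=\Theta\big(m^{-(k-1)d/2}\big).
\]
A pattern that uses color $i$ exactly $v_i\geq1$ times belongs to $\prod_i\binom{mt-1}{v_i-1}=\Theta(m^{s-k+1})$ balanced colorings. Hence, as in~\cite{AEPT24},
\begin{equation}\label{eq:first}
\E\big[\text{number of fair colorings with this pattern}\big]=\Theta(m^{s-s_*}).
\end{equation}
Given that a coloring is fair, its classes are independent uniformly random arrangements of $m$ beads of each type.

\subsection{Probabilistic tools}

Suppose that an urn holds $M$ beads, of which $M_a=\Theta(M)$ have type $a$, for each $a$. Draw $\ell\leq M/2$ of them without replacement. Then for every $y$,
\begin{equation}\label{eq:anti}
\Pr(\text{the type vector is }y)=O\big((1+\ell)^{-d/2}\big).
\end{equation}
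Indeed, with $u=\ell/M$ this probability is $\prod_a\Pr(\operatorname{Bin}(M_a,u)=y_a)$ divided by $\Pr(\operatorname{Bin}(M,u)=\ell)$. When $u$ is bounded away from $0$ and $1$, Stirling's formula also gives the usual local limit theorem for the type vector.

We use the invariance principle for sampling without replacement~\cite[\S24]{Bil68}: $W_m$ converges in distribution, in the uniform norm, to a standard Brownian bridge in $\R^d$. We also use Doob's $L^2$ maximal inequality, and the bound $\E Q^4\leq81(\E Q^2)^2$ for $Q$ in the second Gaussian chaos~\cite{Jan97}.

\section{Necklaces with many types}\label{sec:many}

\subsection{Proof overview}

We look for a fair share for one thief, in two stages. First we replace the necklace by $d$ Brownian motions and count approximately fair shares. Theorem~\ref{thm:overlap} shows that this count is unlikely to fall far below its mean, however accurate we ask the shares to be. Then we show that the count of exactly fair shares in the necklace is close to it in $L^2$. Having many fair shares lets us treat the remaining beads as a new random necklace, and induct on $k$.

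Fix $k$ and $\varepsilon\leq\frac14$, and let $\mu$ be the measure from Theorem~\ref{thm:overlap}.

\subsection{Two stages of counting}

\subsubsection{The Gaussian count}

Let $\xi_1,\dots,\xi_d$ be independent white noises on $[0,1]$, and let $\xi_j(A)$ be the value of $\xi_j$ on $(\one_A-p)/\sqrt\sigma$. Then $\xi_j(A)$ and $\xi_j(A')$ are standard Gaussians with correlation $q(A,A')$. For $\eta\in(0,1)$, put $\theta=1-\eta^2$ and
\[
g(x)=\eta^{-1}\exp\big(-(\eta^{-2}-1)x^2/2\big).
\]
If $x,y$ are standard Gaussians with correlation $q$, then
\begin{equation}\label{eq:kernel}
\E g(x)=1,\quad \E[g(x)g(y)]=(1-\theta^2q^2)^{-1/2},\quad \E[g(y)\mid x=0]=(1-\theta q^2)^{-1/2}.
\end{equation}
The Hermite expansion of $g$ starts with $1-\frac\theta2(x^2-1)$. Define
\[
w_j(A)=\prod_{i\leq j}g(\xi_i(A)),\qquad Z_j=\int w_j\,d\mu .
\]

\begin{lemma}\label{lem:gauss}
For every $\alpha>0$ there are $\beta>0$ and $t_0$ such that $\Pr(Z_d<\beta)\leq\alpha$ for all $t\geq t_0$ and all $\eta\in(0,1)$.
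\end{lemma}

\begin{proof}
Put $c=\varepsilon/4$. Since $e^{q^2}\leq(1-q^2)^{-1}$, Theorem~\ref{thm:overlap} gives, for large $t$,
\begin{equation}\label{eq:expmom}
\E_{\mu\otimes\mu}\big[(1-q^2)^{-(d+1)/2}e^{2cdq^2}\big]\leq C.
\end{equation}
Let $\mathcal F_j$ be generated by $\xi_1,\dots,\xi_j$. Write $\langle\cdot\rangle_j$ for the average over independent samples from the measure $w_j\mu/Z_j$. By~\eqref{eq:kernel}, every $F\geq0$ satisfies
\begin{equation}\label{eq:gibbs}
\E\big[Z_j^2\langle F(q)\rangle_j\big]\leq\E_{\mu\otimes\mu}\big[F(q)(1-q^2)^{-j/2}\big].
\end{equation}

Write $Z_{j+1}/Z_j=1+Q_j+R_j$, where $Q_j=-\frac\theta2\langle\xi_{j+1}(A)^2-1\rangle_j$. Given $\mathcal F_j$, the terms $Q_j$ and $R_j$ are centered and orthogonal. Set
\[
v_j=\langle q^2\rangle_j,\qquad u_j=\langle q^4(1-q^2)^{-1/2}\rangle_j,
\]
and note that $v_j^2\leq u_j$. We have $(1-x)^{-1/2}-1-x/2\leq x^2(1-x)^{-1/2}$ on $[0,1)$, so~\eqref{eq:kernel} gives
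\[
\E[Q_j^2\mid\mathcal F_j]\leq v_j,\qquad \E[Q_j^4\mid\mathcal F_j]\leq81u_j,\qquad \E[R_j^2\mid\mathcal F_j]\leq u_j .
\]

Let $L>14$ be a large constant, and put $a=24/c$ and $b_j=Le^{aj/d}$. Let $\tau$ be the first $j\leq d$ with $Z_j<e^{-b_j}$, or $\infty$ if there is none. In the rest of the proof, all sums are restricted to indices $i<\min(\tau,d)$. For these indices $1\leq e^{2b_i}Z_i^2$. As $q^4=O(d^{-2}e^{2cdq^2})$, inequalities~\eqref{eq:expmom} and~\eqref{eq:gibbs} give
\begin{equation}\label{eq:u}
\E\sum_iu_i=O(e^{2b_d}/d).
\end{equation}
Next, $v_i\leq 3b_i/(cd)+v_i'$, where $v_i'=\langle q^2\one\{cdq^2>3b_i\}\rangle_i$. The function being averaged here is $O(d^{-1}e^{-3b_i}e^{2cdq^2})$. So in the same way, and by the choice of $a$,
\begin{equation}\label{eq:v}
\E\sum_iv_i'=O(e^{-L}),\qquad \sum_{i<j}v_i\leq\frac{b_j}{8}+\sum_iv_i'\quad\text{for all }j\leq d.
\end{equation}

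By the inequalities of Markov and Doob, the following hold.
\begin{itemize}
\item[1.] With probability $1-O(e^{-L})$, we have $\sum_iv'_i\leq1$.
\item[2.] With probability $1-O(e^a/L)$, all partial sums of the $Q_i$ are at least $-L/4$. This uses~\eqref{eq:v}.
\item[3.] With probability $1-O(e^{2b_d}/d)$, we have $|Q_i|,|R_i|\leq\frac14$ for all these $i$, we have $\sum_iR_i^2\leq1$, and all partial sums of the $R_i$ and of the $Q_i^2-\E[Q_i^2\mid\mathcal F_i]$ lie in $[-1,1]$. This uses~\eqref{eq:u}.
\end{itemize}
Suppose that all three events occur. Since $\log(1+x)\geq x-x^2$ for $|x|\leq\frac12$, every $j\leq\min(\tau,d)$ satisfies
\[
\log Z_j\geq\sum_{i<j}(Q_i+R_i-2Q_i^2-2R_i^2)\geq-\frac L4-\frac{b_j}{4}-7>-b_j .
\]
Hence $\tau=\infty$, and $Z_d\geq\beta:=\exp(-Le^a)$. It remains to choose $L$ large and then $t_0$ large. None of the estimates depends on $\eta$.
\end{proof}

\subsubsection{The count of fair shares}

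A \emph{discrete share} is a set $A\subseteq[n]$ of size $mt$. It is \emph{fair} if it contains $m$ beads of each type, which happens with probability $\pi_1=\Theta(m^{-d/2})$. Overlaps of discrete shares are defined by rescaling $[n]$ to $[0,1]$.

\begin{lemma}\label{lem:transfer}
For every $\alpha>0$ there are $\beta>0$ and $t_0$ such that the following holds for $t\geq t_0$. There are measures $\mu_m$ of total mass at most $1$, on discrete shares with at most $(\frac12+3\varepsilon)t$ cuts, for which
\[
Y_m:=\pi_1^{-1}\mu_m\{A:A\text{ is fair}\}\qquad\text{satisfies}\qquad\limsup_{m\to\infty}\Pr(Y_m<\beta/2)\leq2\alpha.
\]
\end{lemma}

\begin{proof}
Take $\beta$ and $t_0$ from Lemma~\ref{lem:gauss}, and fix $t\geq t_0$. Let $\mu'$ be the restriction of $\mu$ to shares whose cuts are at distance at least $\kappa$ from each other and from $0$ and $1$. Put $Z'=\int w_d\,d\mu'$. Then $Z_d-Z'$ is nonnegative, and its mean is the mass that was removed. So we can fix $\kappa>0$ such that $\Pr(Z'<3\beta/4)\leq\frac32\alpha$ for all $\eta$.

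Let $\mu_m$ be the image of $\mu'$ under rounding the cuts to multiples of $1/n$ and then moving the last cut by $O(1)$ steps to make the size exact. A discrete share with $s$ cuts gets mass $O(m^{-(s-1)})$. Let $\xi^m(A)\in\R^d$ be $\sigma^{-1/2}$ times the total increment of $W_m$ over $A$, and put
\[
Y_m^\eta=\int\prod_{j\leq d}g\big(\xi^m_j(A)\big)\,d\mu_m(A).
\]
By the invariance principle, $Y^\eta_m\to Z'$ in distribution. It therefore suffices to show that $\limsup_m\E(Y_m-Y^\eta_m)^2$ tends to $0$ as $\eta\to0$.

Condition on $A$ being fair, and let $A'$ have overlap $q$ with $A$. The type vectors $T_1$ of $A\setminus A'$ and $T_2$ of $A'\setminus A$ come from independent samples of size $\ell=\sigma(1-q)n$, drawn from urns of sizes $pn$ and $(1-p)n$. The type vector of $A'$ is $m\one+T_2-T_1$, and
\[
\ell\Big(1-\frac{\ell}{pn}\Big)+\ell\Big(1-\frac{\ell}{(1-p)n}\Big)=\sigma n(1-q^2).
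\]
So $\xi^m(A')$ is asymptotically a centered Gaussian with covariance $(1-q^2)I$. Since $g$ is bounded and continuous,~\eqref{eq:kernel} gives
\[
\E[Y_mY^\eta_m]\to\iint(1-\theta q^2)^{-d/2}d\mu'd\mu',\qquad\E[(Y^\eta_m)^2]\to\iint(1-\theta^2q^2)^{-d/2}d\mu'd\mu'.
\]
As $\eta\to0$, both integrals increase to $I_0:=\iint(1-q^2)^{-d/2}d\mu'd\mu'$, which is finite by Theorem~\ref{thm:overlap}. It remains to prove that $\limsup_m\E Y_m^2\leq I_0$, where
\[
\E Y_m^2=\iint\frac{\Pr(A'\text{ is fair}\mid A\text{ is fair})}{\pi_1}\,d\mu_m\,d\mu_m .
\]

Let $\gamma>0$ be small compared with $\kappa$. If $|q|\leq1-\gamma$, the sampling fraction of $T_2$ is bounded away from $0$ and $1$. Apply the local limit theorem to $T_2$ and the central limit theorem to $T_1$. This shows that the integrand, which is $\Pr(T_1=T_2)/\pi_1$, equals $(1+o(1))(1-q^2)^{-d/2}$ uniformly. These pairs contribute at most $I_0+o(1)$.

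If $q>1-\gamma$, then $A'$ has the same number $s$ of cuts as $A$, each within $2\ell$ of the corresponding cut of $A$. By~\eqref{eq:anti}, the integrand is $O\big(((1+\ell)/m)^{-d/2}\big)$. For each $j$, the shares $A'$ with $1+\ell\leq2^j$ have mass $O((2^j/m)^{s-1})$. We have $s-1-d/2\geq1$ for large $t$. Summing over $2^j=O(\gamma m)$ shows that these pairs contribute $O(\gamma)$.

Finally, $q\geq-p/(1-p)$, so $q<-1+\gamma$ is possible only when $k=2$. In that case $A'$ is fair if and only if its complement is, and the previous paragraph applies to the complement. Letting $\gamma\to0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many} modulo Theorem~\ref{thm:overlap}}\label{sec:induct}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\mathcal E_k$ be the event $X(k,t,m)>(k-1)(\frac12+3\varepsilon)t$, and put $\phi_k(t)=\limsup_m\Pr(\mathcal E_k)$. We show by induction on $k$ that $\phi_k(t)\to0$. Clearly $\phi_1=0$.

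Let $A$ be in the support of $\mu_m$, and condition on $A$ being fair. The beads outside $A$, read in order, form a uniformly random necklace for $k-1$ thieves. Each cut in that necklace costs at most one more cut in the original one. Hence $\Pr(\mathcal E_k\mid A\text{ is fair})\leq\Pr(\mathcal E_{k-1})$, and so $\E[Y_m\one_{\mathcal E_k}]\leq\Pr(\mathcal E_{k-1})$. It follows that
\[
\Pr(\mathcal E_k)\leq\Pr(Y_m<\beta/2)+\frac2\beta\Pr(\mathcal E_{k-1}).
\]
By Lemma~\ref{lem:transfer}, $\phi_k(t)\leq2\alpha+2\phi_{k-1}(t)/\beta$ for $t\geq t_0$. Here $\beta$ does not depend on $t$, so $\limsup_t\phi_k(t)\leq2\alpha$. As $\alpha$ and $\varepsilon$ are arbitrary, the theorem follows.
\end{proof}

\section{Necklaces with a fixed number of types}\label{sec:few}

\paragraph{Notation:} In this section $k,t\geq2$ are fixed and $\rho:=(t+1)/2$. For a set $H$ of edges of a pattern, put $f(H):=|H|-\rho\rk H$. A pattern $G$ that has $s$ cuts and uses all colors has $f(G)=s-s_*$.

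We begin by choosing the pattern.

\begin{claim}\label{claim:pattern}
For every $s$ with $s_*<s\leq(k-1)t$, there is a pattern $G$ with $s$ cuts, using all colors, such that:
\begin{itemize}
\item[1.] $f(H)\leq f(G)-\frac12$ for every proper subset $H$ of the edges.
\item[2.] $G$ is a union of at most $t$ paths.
\end{itemize}
\end{claim}

\begin{proof}
We build a walk on $[k]$ out of $t$ Hamilton paths, each starting where the previous one ends, and let $G$ consist of its first $s$ steps. Then the second property is clear.

For the first property, it suffices that every partition of $[k]$ into $r\geq2$ parts is crossed by more than $\rho(r-1)$ edges. Indeed, if $H$ has $r\geq2$ components, then $f(H)<s-\rho(r-1)-\rho(k-r)=f(G)$. If $H$ is connected and proper, then $f(H)\leq f(G)-1$. Also, $f$ takes values in $\frac12\Z$. We only need to consider $s=\lfloor s_*\rfloor+1$, since further edges can only help. Note that each Hamilton path supplies at least $r-1$ crossing edges.

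If $t$ is odd, let the first step of path number $\rho+1$ return to the start of path number $\rho$. Then $G$ consists of $\rho-1$ Hamilton paths and a Hamilton cycle. The cycle supplies at least $r$ crossing edges, which is enough.

If $t$ is even, label the colors so that path number $t/2$ is $1,2,\dots,k$. Let the next path begin with $k,1,3,\dots,k-1$ if $k$ is even, and with $k,1,3,\dots,k-2,k-1$ if $k$ is odd. This brings the number of steps to $\lfloor s_*\rfloor+1$. We must show that path number $t/2$ and these steps together supply more than $\frac32(r-1)$ crossing edges.

Call the even vertices up to $k-2$ \emph{tips}. The other vertices form a cycle of \emph{links}. Two links are single edges, namely $\{k-1,k\}$ and $\{k,1\}$. One link is a double edge if $k$ is odd. Every other link is an edge that forms a triangle with its own tip. Let $r'$ parts meet the cycle, and call a tip \emph{lonely} if its part does not. There are at least $r-r'$ lonely tips.

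If $r'=1$, the lonely tips give at least $2(r-1)$ crossing edges. Otherwise, at least $r'$ links have their ends in different parts. Charge $\frac32$ for each such link and $\frac32$ for each lonely tip. Every triangle and the double edge contain at least as many crossing edges as they are charged, and each single edge falls short by at most $\frac12$. So there are at least $\frac32r-1>\frac32(r-1)$ crossing edges.
\end{proof}

Fix $s$ and $G$ as in the claim. We also consider colorings of $[0,1]$ by finitely many intervals, and call them balanced if each class has length $1/k$. Fix a balanced coloring $x_0$ of $[0,1]$ with pattern $G$. We choose its interval lengths generically, so that a union of its intervals has length in $\frac1k\Z$ only if it is a union of color classes.

For a small $\gamma>0$, let $\mathcal B$ be the set of balanced colorings of $[n]$ with pattern $G$ whose cuts are within $\gamma n$ of those of $x_0$, scaled by $n$. Let $Z$ be the number of fair colorings in $\mathcal B$. Then $|\mathcal B|=\Theta(m^{s-k+1})$ and $\E Z=\Theta(m^{s-s_*})$, with constants depending on $\gamma$.

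\subsection{Second moment}

\begin{lemma}\label{lem:second}
If $\gamma$ is small enough, then $\E Z^2=O((\E Z)^2)$.
\end{lemma}

\begin{proof}
Condition on $\chi\in\mathcal B$ being fair, and let $\chi'\in\mathcal B$ be obtained by moving the cuts by a circulation $\delta$. The \emph{window} of an edge $e$ is the set of $|\delta_e|$ positions that its cut passes over. For small $\gamma$, the windows are disjoint, each lies in one class of $\chi$, and their total size is at most $m/2$. Let $y_e$ be the type vector of this window, multiplied by the sign of $\delta_e$. Then $\chi'$ is fair exactly when $y$ is a $\Z^t$-valued circulation.

Let $T$ be a spanning tree of $G$. A circulation is determined by its values outside $T$. Reveal the windows outside $T$ first, and then those in $T$ one at a time. By~\eqref{eq:anti},
\begin{equation}\label{eq:tree}
\Pr(\chi'\text{ is fair}\mid\chi\text{ is fair})=O\Big(\prod_{e\in T}(1+|\delta_e|)^{-d/2}\Big).
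\end{equation}

Group the circulations by their levels $\ell_e=\lfloor\log_2(1+|\delta_e|)\rfloor$. These lie between $0$ and $J=\lfloor\log_2m\rfloor$. Fix the levels, and put $H_j=\{e:\ell_e\geq j\}$ for $1\leq j\leq J$. Choose $T$ greedily, taking edges of higher level first, so that $|T\cap H_j|=\rk H_j$ for every $j$. There are $O(\prod_{e\notin T}2^{\ell_e})$ circulations with these levels. By~\eqref{eq:tree}, their total contribution is at most a constant times $2$ to the power
\[
\sum_{e\notin T}\ell_e-\frac d2\sum_{e\in T}\ell_e=\sum_{j=1}^J\Big(|H_j|-\rk H_j-\frac d2\rk H_j\Big)=\sum_{j=1}^Jf(H_j).
\]
If the smallest level is $J-i$, then $i$ of the sets $H_j$ are proper. By Claim~\ref{claim:pattern}, the exponent is then at most $Jf(G)-i/2$. There are at most $(i+1)^s$ such choices of levels, so
\[
\E[Z\mid\chi\text{ is fair}]=O\Big(2^{Jf(G)}\sum_{i\geq0}(i+1)^s2^{-i/2}\Big)=O(m^{s-s_*}).
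\]
Multiplying by $\pi$ and summing over $\chi\in\mathcal B$ proves the lemma.
\end{proof}

\subsection{Ruling out fewer cuts}

Say that a coloring $x$ of $[0,1]$ \emph{splits} a continuous function $h:[0,1]\to\R^d$ if, for each color, the increments of $h$ over the intervals of that color add up to zero. Let $\mathcal C$ be the set of functions that are split by some balanced coloring with at most $s-1$ cuts. By compactness, $\mathcal C$ is closed in the uniform norm. If $X\leq s-1$, then $W_m\in\mathcal C$.

\begin{claim}\label{claim:generic}
There is a function $h\notin\mathcal C$ with $h(0)=0$ that is split by $x_0$.
\end{claim}

\begin{proof}
Let $U_x\subseteq L^2[0,1]$ be spanned by the indicators of the classes of $x$. Let $V$ be the space of polynomials of degree at most $2s$ that are orthogonal to $U_{x_0}$. We look for $h$ with derivative $h'\in V^d$. Every such $h$ is split by $x_0$.

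Let $x$ be balanced, with at most $s-1$ cuts. A \emph{block} is a minimal nonempty set that is a union of classes of $x$ and also a union of classes of $x_0$, ignoring endpoints. If there are $r$ blocks, then $\dim(U_x\cap U_{x_0})=r$. A nonzero step function with at most $2s$ jumps is not orthogonal to all polynomials of degree at most $2s$. So the $h'\in V^d$ for which $x$ splits $h$ form a subspace of codimension $(k-r)d$.

Divide the colorings $x$ into finitely many families, according to their pattern and the order of their cuts relative to those of $x_0$, including coincidences. Each family is a relatively open polytope on which the blocks are constant. Let $c$ be the number of boundary points between blocks. These points are cuts of both $x$ and $x_0$, and are fixed within the family.

The other cuts of $x$, at most $s-1-c$ in number, form a graph $H$ on the colors of $x$. Each component of $H$ lies within a block. It occupies a union of intervals of $x_0$ with total length in $\frac1k\Z$, so by the choice of $x_0$ it is a whole block. Thus $\rk H=k-r$, and balance imposes $k-r$ independent linear conditions on these cuts. The family therefore has dimension at most $s-1-c-(k-r)$.

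Now $s-c$ is the number of edges of $G$ inside blocks. Since $G$ is a union of at most $t$ paths, $s-c\leq t(k-r)$. So the family has dimension less than $(k-r)d$. The pairs $(x,h')$ in which $x$ is in the family and splits $h$ form a semialgebraic set of dimension less than $\dim V^d$. Its projection to $V^d$ has measure zero, and so almost every $h'\in V^d$ works.
\end{proof}

\begin{lemma}\label{lem:exact}
We have $\liminf_m\Pr(X=s)>0$.
\end{lemma}

\begin{proof}
Let $\chi_m$ be balanced colorings with pattern $G$ whose rescaled cuts converge to those of $x_0$. Given that $\chi_m$ is fair, $W_m$ converges to a process $W$ obtained by interleaving $k$ independent Brownian bridges according to $x_0$. The support of $W$ consists of all continuous functions that start at $0$ and are split by $x_0$. By Claim~\ref{claim:generic}, and since $\mathcal C$ is closed,
\[
\liminf_m\Pr(W_m\notin\mathcal C\mid\chi_m\text{ is fair})\geq\Pr(W\notin\mathcal C)=:2\alpha>0.
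\]
This holds for every such sequence. Hence, for small enough $\gamma$ and all large $m$, the conditional probability is at least $\alpha$ for every $\chi\in\mathcal B$. By Cauchy--Schwarz and Lemma~\ref{lem:second},
\[
\Pr(X=s)\geq\Pr(Z>0,\ W_m\notin\mathcal C)\geq\frac{\E[Z\one\{W_m\notin\mathcal C\}]^2}{\E Z^2}\geq\frac{\alpha^2(\E Z)^2}{\E Z^2}=\Omega(1).\qedhere
\]
\end{proof}

\subsection{The critical number of cuts}

Suppose now that $s_*$ is an integer, and let $G$ be any pattern with $s_*$ cuts that uses all colors. The expected number of fair colorings is bounded. We show that a fair coloring is typically accompanied by many others, so that it is unlikely for any to exist.

Let $\Lambda$ be the lattice of integer circulations on $G$. Its rank is $D=s_*-k+1=(k-1)d/2$. Give each edge $e$ its own two-sided sequence of independent uniformly random beads. Let $S_e(j)$ be the type vector of the beads between positions $0$ and $j$, multiplied by the sign of $j$. For $\delta\in\Lambda$, let $\Delta(\delta)$ be the $k\times t$ matrix of net gains of the thieves when $S_e(\delta_e)$ is passed from $c_e$ to $c_{e-1}$, for every $e$. Its rows and columns sum to zero, so it lies in a lattice of rank $2D$.

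\begin{claim}\label{claim:rec}
With probability one, $\Delta(\delta)=0$ for infinitely many $\delta\in\Lambda$.
\end{claim}

\begin{proof}
Let $N(\delta)$ be the number of $\delta'\in\Lambda$ with $\Delta(\delta')=\Delta(\delta)$. Suppose that $\Pr(N(0)\leq K)=\alpha>0$ for some $K$.

The lattice $\Lambda$ acts by shifting the sequences, and $N(\delta)$ is the shift of $N(0)$ by $\delta$. Only the sequences on edges that are not bridges matter. The action on these is ergodic, because some circulation is nonzero on all of these edges. By the mean ergodic theorem, the fraction of $\Lambda_R:=\Lambda\cap[-R,R]^{s_*}$ on which $N\leq K$ tends to $\alpha$ in probability. So with probability $1-o(1)$, the function $\Delta$ takes $\Omega(\alpha R^D/K)$ distinct values on $\Lambda_R$.

On the other hand, fix $\eta>0$. By Donsker's theorem, with probability bounded away from zero we have $|S_e(j)-(j/t)\one|\leq\eta\sqrt R$ for all $e$ and all $|j|\leq R$. The terms $(\delta_e/t)\one$ cancel in $\Delta(\delta)$, so on this event $\Delta$ takes $O((\eta\sqrt R+1)^{2D})$ values on $\Lambda_R$. For small $\eta$ and large $R$, this is a contradiction.
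\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
The range $s_*<s\leq(k-1)t$ is Lemma~\ref{lem:exact}. Larger values of $s$ are excluded by Theorem~\ref{thm:alon}, and values $s<s_*$ by~\eqref{eq:first}.

For $s=s_*$, fix a pattern $G$, and let $Z$ now count all fair colorings with this pattern. Summing over balanced colorings with this pattern,
\[
\Pr(Z>0)=\sum_\chi\pi\,\E[1/Z\mid\chi\text{ is fair}],\qquad\text{where}\quad\sum_\chi\pi=O(1).
\]
Fix $R$. The colorings that have an interval of length at most $2R$ form an $O(R/m)$ fraction of the terms. For any other $\chi$, given that it is fair, the beads within distance $R$ of its cuts are asymptotically independent and uniform, uniformly in $\chi$. Each zero of the corresponding function $\Delta$ on $\Lambda_R$ gives a different fair coloring. Let $N_R\geq1$ be the number of zeros of $\Delta$ on $\Lambda_R$ in the independent model. Then $\limsup_m\Pr(Z>0)=O(\E[1/N_R])$, and this tends to $0$ as $R\to\infty$ by Claim~\ref{claim:rec}. A union bound over the finitely many patterns finishes the proof.
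\end{proof}

\section{Overlap of two shares: Proof of Theorem~\ref{thm:overlap}}\label{sec:overlap}

We glue $[0,1]$ into a circle, so that a union of $r$ arcs has $2r$ cuts. We repeatedly use the fact that the ways of dividing a length $x$ into $a$ ordered pieces have volume $x^{a-1}/(a-1)!$.

Take Lebesgue measure on the endpoints of $r$ disjoint arcs, disintegrate it according to their total length, and let $\nu_r$ be the slice at total length $p$. A configuration with one marked arc is given by a starting point, $r$ arc lengths and $r$ gaps. So $\nu_r$ has mass $\sigma^{r-1}/(r!(r-1)!)$. Put
\[
r_0=\big\lceil(\tfrac14+\varepsilon)d\big\rceil,\qquad r_1=r_0+\lfloor\sqrt{r_0}\rfloor,\qquad\nu=\sum_{r=r_0}^{r_1}\Big(\frac{r_0^2}{\sigma}\Big)^r\nu_r .
\]
The $r$-th term has mass $(r/\sigma)(r_0^r/r!)^2=\Theta(e^{2r_0})$, so $\nu$ has mass $\Theta(\sqrt{r_0}\,e^{2r_0})$. Let $\mu$ be $\nu$ divided by its mass. The statements about cuts in Theorem~\ref{thm:overlap} clearly hold for large $t$.

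For two shares $A,A'$, give each point a label in $\{11,10,01,00\}$ recording which of them it belongs to. The total lengths of the four labels are
\[
x_{11}=p^2+\sigma q,\qquad x_{00}=(1-p)^2+\sigma q,\qquad x_{10}=x_{01}=\sigma(1-q).
\]
The following observation produces the factor $1-q^2$.

\begin{claim}\label{claim:cs}
We have $(\sqrt{x_{11}}+\sqrt{x_{00}})^2\leq1+q$ and $(\sqrt{x_{10}}+\sqrt{x_{01}})^2=4\sigma(1-q)$.
\end{claim}

\begin{proof}
By Cauchy--Schwarz, the first quantity is at most $x_{11}/p+x_{00}/(1-p)=1+q$. The second statement is immediate.
\end{proof}

\begin{lemma}\label{lem:density}
Under $\mu\otimes\mu$, the law of $q$ has a density that is
\begin{itemize}
\item[1.] $O\big(\sqrt{r_0}\,(1-q^2)^{2r_0-2}\big)$ for $|q|\leq p/2$, and
\item[2.] $O\big(r_0^2\,(1-q^2)^{2r_0-2}\big)$ everywhere,
\end{itemize}
apart from one atom at $q=-p/(1-p)$ when $k\geq3$. The mass of this atom satisfies the second bound.
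\end{lemma}

\begin{proof}
Suppose that $A$ and $A'$ have $N$ arcs in total, so that $2r_0\leq N\leq2r_1$. With probability one their $2N$ endpoints are distinct, and cut the circle into $2N$ pieces. These alternate between pieces labelled $11$ or $00$ and pieces labelled $10$ or $01$. Mark one of the $N$ pieces of the first kind. The pair is then determined by a starting point, the labels and the lengths of the pieces.

For an upper bound we sum over all choices of labels, ignoring how the $N$ arcs are divided between $A$ and $A'$. The change of variables from $(|A|,|A'|,|A\cap A'|)$ to $(x_{11},x_{10},x_{01})$ preserves volume. So the choices in which all four labels occur give $|A\cap A'|$ a density, under $\nu\otimes\nu$, of at most
\begin{equation}\label{eq:density}
\sum_{N=2r_0}^{2r_1}\Big(\frac{r_0^2}{\sigma}\Big)^N\frac1N\,B_N(x_{11},x_{00})\,B_N(x_{10},x_{01}),
\end{equation}
where
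\[
B_N(x,y)=\sum_{a=1}^{N-1}\binom Na\frac{x^{a-1}}{(a-1)!}\,\frac{y^{N-a-1}}{(N-a-1)!}.
\]
Let $b$ be the probability mass function of $\operatorname{Bin}(N-2,u)$, with $u=\sqrt x/(\sqrt x+\sqrt y)$. Then
\[
B_N(x,y)=\frac{(\sqrt x+\sqrt y)^{2N-4}}{(N-2)!}\sum_{a=1}^{N-1}b(a-1)^2\,\frac{N(N-1)}{a(N-a)}.
\]
The last sum is always at most $N$. It is $O(N^{-1/2})$ when $u$ is bounded away from $0$ and $1$. Indeed, in that case $\max b=O(N^{-1/2})$, and $\sum_ab(a-1)\big(\frac Na+\frac N{N-a}\big)=O(1)$.

For $(x_{10},x_{01})$ we always have $u=\frac12$. For $(x_{11},x_{00})$, the value of $u$ is bounded away from $0$ and $1$ when $|q|\leq p/2$. In this range, Claim~\ref{claim:cs} bounds~\eqref{eq:density} by a constant times
\[
\sum_{N=2r_0}^{2r_1}N^2\Big(\frac{(2r_0)^N}{N!}\Big)^2(1-q^2)^{N-2}=O\big(r_0^{3/2}e^{4r_0}(1-q^2)^{2r_0-2}\big).
\]
Dividing by the mass $\Theta(r_0e^{4r_0})$ of $\nu\otimes\nu$ gives the first bound. For general $q$ we lose a factor $O(N^{3/2})$, which gives the second.

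It remains to consider a missing label. The labels $10$ and $01$ both occur, since $x_{10}=x_{01}$ and their sum is positive. The label $00$ occurs, since $x_{00}\geq x_{11}$ and their sum is positive. If $11$ is missing, then $k\geq3$ and $q=-p/(1-p)$. The mass of this atom is bounded by~\eqref{eq:density} with $B_N(x_{11},x_{00})$ replaced by $x_{00}^{N-1}/(N-1)!$. This is at most $(1+q)^{N-2}/(N-2)!$, so the second bound applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
We have $2r_0-2-(\frac12+\varepsilon)d\geq\varepsilon d-2$. By Lemma~\ref{lem:density}, the expectation in the theorem is at most a constant times
\[
\sqrt{r_0}\int_{-1}^1(1-q^2)^{\varepsilon d-2}\,dq+r_0^2\Big(1-\frac{p^2}{4}\Big)^{\varepsilon d-2}.
\]
The integral is $O(d^{-1/2})$, and the second term tends to zero.
\end{proof}

\section{Conclusion and future directions}

In Theorem~\ref{thm:many}, $m$ tends to infinity before $t$ does. We expect the same bound as soon as $m$ is large in terms of $k$ and $\varepsilon$, but we have not proved this. It would also be interesting to know how quickly $X-s_*$ grows with $t$.

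At $s=s_*$, our argument shows that $\Pr(X=s)\to0$ but gives no rate. For two thieves the rate is $1/\log m$~\cite{AEPT24}. For more thieves, a pattern can have several nested sets of edges with $f=0$, and higher powers of the logarithm may appear.

Finally, our proofs are not algorithmic. We do not know how to find a fair coloring with $(\frac12+\varepsilon)(k-1)t$ cuts in time polynomial in $m$ and $t$.

\end{document}
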